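\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Gr{\mathbf{G}}
\def\T{\mathsf{T}}
\def\I{\mathsf{I}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rk}{rank}

\title{Sharp exponents for uniformity relative to the higher energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that a set of density $\delta$ in $\F_p^n$ becomes $\eps$--uniform relative to the energy $\E^k_l$, $l\le k$, with no loss of density, on an affine subspace of codimension $(k(C/\eps)^{\theta})^{1+o(1)}\log^{O(1)}(e/\delta)$, where $\theta=kl/(k+l-2)$. An example shows that the exponents of $k$ and of $1/\eps$ are best possible. The proof studies short linear relations in a random set of characters.
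}

\section{Introduction}

Erd\H{o}s and Tur\'an \cite{ET} asked how dense a subset of $\{1,\dots,N\}$ can be if it contains no arithmetic progression of a given length. For length three, Kelley and Meka \cite{KM} obtained a bound of the form $\exp(-(\log N)^c)$; see the exposition \cite{BS1} and the improvements \cite{BS2}, \cite{Rag}. Their proof rests on a structural statement: on a suitable large affine subspace, any dense set is uniform relative to the energy $\E^k_2$. Shkredov \cite{Sh} extended this to all the energies $\E^k_l$. The definitions are given in Section \ref{sec:def}. In this introduction $L=\log(e/\delta)$.

\begin{theorem}[Shkredov]\label{t:Sh}
Let $A\subseteq\F_p^n$ have density $\delta$, and let $\eps\in(0,1]$. There is a coset $V+x$ on which $A$ has density at least $\delta$ and is $\eps$--uniform relative to $\E^k_l$, with
\[
\codim V\ll \eps^{-28l^l}(8l)^{28l^l}k^4\log^{4l}(2/\eps)\,L^{5l}.
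\]
\end{theorem}

For $l=2$ the Kelley--Meka bound, as quoted in \cite{Sh}, is $\eps^{-14}k^4L^3\log^2(2/\eps\delta)$. The same energies appear under the name of grid norms in \cite{KLM}, and in the counting lemma of Filmus, Hatami, Hosseini and Kelman \cite{FHHK}, where $k$, $l$ and $\eps$ are treated as constants.

Our purpose is to find the true dependence on $\eps$ and $k$. Since $\E^k_l=\E^l_k$, we assume that $l\le k$. Put
\[
\theta=\frac{kl}{k+l-2}\,,\qquad\text{so that}\qquad \max\{2,l/2\}\le\theta\le l .
\]

\begin{theorem}\label{t:main}
Let $2\le l\le k$ be even, $\eps\in(0,1]$ and $\eta>0$. Let $A\subseteq\F_p^n$ have density at least $\delta$. There is a coset $V+x$ on which $A$ has density at least $\delta$ and is $\eps$--uniform relative to $\E^k_l$, with
\[
\codim V\ll_{p,\eta}\big((k+L)\,(C/\eps)^{\theta}\big)^{1+\eta}L^6 .
\]
Here $C$ is an absolute constant.
\end{theorem}

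Uniformity is inherited by smaller values of $k$ and $l$, so odd values are covered by rounding up. Theorem \ref{t:main} has an almost matching converse.

\begin{theorem}\label{t:lower}
Let $2\le l\le k$ be even, $\delta\le1/2$ and $\eps\le cp^{-1/2}$, where $c>0$ is an absolute constant. For all large $n$ there is $A\subseteq\F_p^n$ of density at least $\delta$ with the following property. If $A$ meets a coset $V+x$ and is $\eps$--uniform on it relative to $\E^k_l$, then
\[
\codim V\gg_p\Big(1+\frac{k}{l^2\log(k/\eps)}\Big)\,\eps^{-\theta}L .
\]
\end{theorem}

Thus, for fixed $p$, $l$ and $\delta$, and in the range of Theorem \ref{t:lower}, the optimal codimension is
\[
\big(k\,\eps^{-kl/(k+l-2)}\big)^{1+o(1)}\qquad\text{as } k/\eps\to\infty .
\]
This is new already for $l=2$, where $k^4\eps^{-14}$ is replaced by $(k\eps^{-2})^{1+o(1)}$. We do not determine the optimal power of $L$, although our power no longer grows with $l$. In the special case of $l=2$, fixed $\eps$ and $k\asymp L$, Raghavan's argument \cite{Rag} gives $L^5$, which is better than our $L^{7+\eta}$. We also do not know whether $\eta$ and the factor $C^\theta$ can be removed.

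The proof makes one density increment, to a coset on which $A$ is spread in the sense of \cite{KM}. In Section \ref{sec:norms} we show that the norms of a spread set are bounded, and we reduce Theorem \ref{t:main} to $l=2$. For this we use sifting \cite{KM} and almost periodicity \cite{CS}, the latter in the exponential form of Hosseini, Kelley and Lovett \cite{HKL} (see also Fei \cite{Fei}).

The main work is in Sections \ref{sec:random} and \ref{sec:KM}, where a bounded norm is shown to be small. We sample characters with weights given by the squared Fourier coefficients of $A$, and prove that the sample has few short linear relations. Random sets of characters were used to study energies by Bateman and Katz \cite{BK} and by Bloom \cite{Bloom}. The closest work in spirit is that of Leng and Mili\'cevi\'c \cite{LM}, who show by entropy methods that tightly controlled energies are explained by cosets of a small subspace. We do not use their theorem. The appendix contains the proof of Theorem \ref{t:lower}.

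\section{Definitions and preliminaries}\label{sec:def}

Let $\Gr=\F_p^n$ and $N=|\Gr|$. We identify a set with its indicator function, and write $\mu_B=(N/|B|)B$. Averages, inner products and the norms $\|\cdot\|_q$ refer to the uniform probability measure. We put
\[
(g*h)(x)=\Ex_y\, g(y)h(x-y),\qquad (g\circ h)(x)=\Ex_y\, g(y)h(y+x).
\]
The characters of $\Gr$ are $\chi_\xi$, $\xi\in\Gamma\cong\F_p^n$, and $\widehat g(\xi)=\Ex\, g\overline{\chi_\xi}$. Logarithms are natural.

For a real function $g$ and even $k,l$, let
\[
\E^k_l(g)=\sum_{x_1,\dots,x_l}\Big(\sum_y g(x_1+y)\cdots g(x_l+y)\Big)^k,\qquad
\|g\|_{k,l}=\big(N^{-k-l}\E^k_l(g)\big)^{1/kl}.
\]
This is a norm (see the appendix of \cite{Sh}). Expanding the power shows that $\|g\|_{k,l}=\|g\|_{l,k}$, and clearly $\|g\|_{k,2}^2=\|g\circ g\|_k$.

\begin{definition}
A nonempty set $A\subseteq\Gr$ is \emph{$\eps$--uniform relative to $\E^k_l$} if $\|\mu_A-1\|_{k,l}\le\eps$. It is \emph{$\lambda$--spread} if $\|\mu_A*\mu_V\|_\infty\le e^{\lambda\codim V}$ for every subspace $V$. On a coset $V+x$, both notions refer to the subset $(A-x)\cap V$ of the group $V$.
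\end{definition}

The first notion is that of \cite{Sh}. Until the appendix, $A$ denotes a set of density at least $e^{-L}$, where $L\ge1$, and
\[
F=\mu_A,\qquad f=F-1 .
\]
We use Chang's lemma \cite{Chang} in the following form: if $T\subseteq\Gr$ has density $\tau$, then the $\xi$ with $|\widehat{\mu_T}(\xi)|\ge1/2$ span a space of dimension $O(\log(2/\tau))$.

A \emph{weight} on a finite set is a nonnegative function $\kappa$. We write $\kappa(S)$ for its sum over $S$ and $|\kappa|$ for its total mass. The \emph{Poisson sample} of intensity $\kappa$ is the random multiset $Y$ in which the multiplicities are independent Poisson variables with means $\kappa(\xi)$. Repeated elements count as distinct points. We need the following standard facts \cite[Chapters 4, 19, 20]{LP}. The first is Mecke's formula,
\[
\Ex\sum_{y_1,\dots,y_r\in Y\ \text{distinct}}H(y_1,\dots,y_r;Y\setminus\{y_1,\dots,y_r\})
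=\sum_{\xi_1,\dots,\xi_r}\kappa(\xi_1)\cdots\kappa(\xi_r)\,\Ex H(\xi_1,\dots,\xi_r;Y).
\]
The second is Harris' inequality: an increasing and a decreasing function of $Y$ are nonpositively correlated. Finally,
\begin{equation}\label{f:poisson}
\frac{d}{ds}\Ex_{s\kappa}H=\sum_\xi\kappa(\xi)\,\Ex_{s\kappa}[H(Y\cup\xi)-H(Y)],\qquad
\Ex_\kappa[z^{|Y|}H]=e^{(z-1)|\kappa|}\,\Ex_{z\kappa}H .
\end{equation}
For a multiset $Y$ of vectors, put $\nul Y=|Y|-\rk Y$. The next lemma is the usual comparison of the random cluster model \cite{FK} with percolation.

\begin{lemma}\label{l:FK}
For any weight $\kappa$ on a finite vector space,
\[
\log\Ex_\kappa2^{\nul Y}\le\sum_\xi\kappa(\xi)\,\Pr_{2\kappa}(\xi\in\Span Y).
\]
\end{lemma}

\begin{proof}
By \eqref{f:poisson}, the derivative of $\log\Ex_{s\kappa}2^{\nul Y}$ equals
\[
\sum_\xi\kappa(\xi)\,\frac{\Ex_{2s\kappa}[2^{-\rk Y};\ \xi\in\Span Y]}{\Ex_{2s\kappa}2^{-\rk Y}} .
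\]
By Harris' inequality the fraction is at most $\Pr_{2s\kappa}(\xi\in\Span Y)$. Now integrate over $s\in[0,1]$.
\end{proof}

\section{Some results on $\E^k_l$--norms of spread sets}\label{sec:norms}

\subsection{Spreadness and almost periodicity}

Here we bound $\|f\|_{q,r}$ by a constant. It is important that the condition on $\lambda$ be linear in $q$. The first lemma is the argument of \cite[Section 3]{HKL}, written for general $p$ and for two different densities.

\begin{lemma}\label{l:AP}
Let $B_1,B_2\subseteq\Gr$ have densities at least $e^{-K_1}$ and $e^{-K_2}$, where $K_1,K_2\ge1$. Suppose that $a-b\in S$ for at least $3/4$ of the pairs $(a,b)\in B_1\times B_2$. Then $\|S*\mu_V\|_\infty\ge1/2$ for some subspace $V$ with $\codim V\ll K_1^2K_2$.
\end{lemma}

\begin{proof}
Put $u=S*\mu_{B_2}$, $\tau=8K_1$, $Z=\Ex e^{\tau u}$ and $\pi=e^{\tau u}/Z$. Jensen's inequality on $B_1$ gives $\log Z\ge3\tau/4-K_1=5\tau/8$. Since $\Ex\,\pi\log\pi\ge0$, we get $\langle u,\pi\rangle\ge5/8$.

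For $b\in\Gr^M$ let $u_b(x)=M^{-1}\sum_iS(x-b_i)$. Put $\psi=\sqrt\pi$ and $\psi_b=Z^{-1/2}e^{\tau u_b/2}$. If $b$ is uniform in $B_2^M$, then $\Delta=\tau(u_b(x)-u(x))$ has mean zero. By Jensen's inequality and Hoeffding's lemma,
\[
\Ex(e^{\Delta/2}-1)^2\le\Ex e^\Delta-1\le e^{\tau^2/8M}-1 .
\]
Let $\gamma=2^{-7}$. For a suitable $M\ll K_1^2$, at least half of the $b\in B_2^M$ therefore satisfy $\|\psi_b-\psi\|_2\le\gamma$. Some coset of the diagonal of $\Gr^M$ contains at least $e^{-K_2M}N/2$ of these tuples. Shifting $b$ along the diagonal translates $\psi_b$. So there is a set $T$ of density at least $e^{-K_2M}/2$ with $\|\psi(\cdot-t)-\psi\|_2\le2\gamma$ for all $t\in T$.

Let $V$ be the annihilator of $\{\xi:|\widehat{\mu_T}(\xi)|\ge1/2\}$. Chang's lemma gives $\codim V\ll K_2M$, and Parseval's identity gives $\|\psi-\psi*\mu_V\|_2\le4\gamma$. For $v\in V$ we obtain $\|\psi(\cdot+v)-\psi\|_2\le8\gamma$, and hence $\|\pi(\cdot+v)-\pi\|_1\le16\gamma=1/8$. Thus $\|S*\mu_V\|_\infty\ge\langle u,\pi*\mu_V\rangle\ge1/2$.
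\end{proof}

\begin{lemma}\label{l:rect}
Let $A$ be $\lambda$--spread, and let $B$ have density at least $e^{-K}$. Suppose that $K,q\ge1$ and $\lambda qK^3L^2\le c_0$, where $c_0\in(0,1)$ is a small absolute constant. Then $\|\mu_B\circ F\|_q\le301$.
\end{lemma}

\begin{proof}
It suffices to show that for every $t\ge300$ the set $D=\{\mu_B\circ F\ge t\}$ has density less than $t^{-2q}$. Suppose not. Put $h=\mu_D\circ F$ and $r=\lceil3K\rceil$. Since $\langle h,\mu_B\rangle\ge t$, H\"older's inequality gives $\|h\|_r\ge t/2$. Let $S=\{h\ge t/8\}$.

For $s\in\Gr^r$ put $A_s=\bigcap_i(A-s_i)$ and $D_s=\bigcap_i(D-s_i)$, and let
\[
\alpha_s=\Ex_a\prod_iF(a+s_i),\qquad \alpha'_s=\Ex_b\prod_i\mu_D(b+s_i).
\]
Both $\alpha_s$ and $\alpha'_s$ have mean one. Choose $s$ with probability proportional to $\alpha_s\alpha'_s$, and then choose $a\in A_s$ and $b\in D_s$ uniformly. We have $h(a-b)^r=\Ex_s\prod_iF(a+s_i)\mu_D(b+s_i)$, so the distribution of $a-b$ has density $h^r/\|h\|_r^r$. Hence $a-b\notin S$ with probability at most $4^{-r}\le1/64$. Each of the events $\alpha_s\le1$ and $\alpha'_s\le1$ has probability at most $\|h\|_r^{-r}\le1/64$.

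So for some $s$ the sets $A_s$, $D_s$ have densities at least $e^{-rL}$, $t^{-2qr}$, and they satisfy the hypothesis of Lemma \ref{l:AP}. We obtain $V$ with $\codim V\ll K^3L^2q\log t$ and
\[
t/16\le\|h*\mu_V\|_\infty\le\|F*\mu_V\|_\infty\le e^{\lambda\codim V}\le t^{1/2}.
\]
This is impossible for $t\ge300$.
\end{proof}

From now on $C=303$.

\begin{proposition}\label{p:crude}
Let $A$ be $\lambda$--spread, and let $q,r$ be even with $\lambda qr^3L^5\le c_0$. Then $\|f\|_{q,r}\le C$.
\end{proposition}

\begin{proof}
For $j\le r$ put $t_j=\Ex_{x_1,\dots,x_j}\big(\Ex_y\prod_{i\le j}F(x_i+y)\big)^q$. Then $t_1=1$ and $t_j\ge1$. Fix $x_2,\dots,x_j$ and write $\prod_{i\ge2}F(x_i+y)=\alpha\mu_B(y)$. If $\alpha\le e^{-L}$, the average over $y$ is at most one. Otherwise $B$ has density at least $e^{-rL}$, and Lemma \ref{l:rect} applies with $K=rL$. Since $\Ex\alpha^q=t_{j-1}$, we get $t_j\le301^qt_{j-1}+1\le302^qt_{j-1}$. Thus $\|F\|_{q,r}\le302$, and the triangle inequality finishes the proof.
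\end{proof}

\subsection{Reduction to the energy $\E^k_2$}

The exponent $\theta$ comes from the following interpolation.

\begin{proposition}\label{p:interp}
Let $2\le l\le k$ be even, and let $h\ge2$ be an integer. If $\|f\|_{hk,hl}\le C$ and $\|f\circ f\|_{hk}\le\sigma\le1$, then $\|f\|_{k,l}\le C\sigma^{(1-1/h)/\theta}$.
\end{proposition}

\begin{proof}
For even $i,j$ put $t(i,j)=\|f\|_{i,j}^{ij}$. For fixed $j$ this is the $i$th moment of a fixed function, and symmetrically for fixed $i$. So it is log--convex in each variable. Write $l=2(1-u)+hlu$ and $k=2(1-v)+hkv$. Then $0\le u,v\le1/h$ and $hkv\ge k-2$. First,
\[
t(hk,l)\le t(hk,2)^{1-u}\,t(hk,hl)^u\le\sigma^{hk(1-1/h)}C^{hkl}.
\]
Also $t(2,l)=\|f\circ f\|_l^l\le\sigma^l$. Therefore
\[
t(k,l)\le t(2,l)^{1-v}\,t(hk,l)^v\le\sigma^{(k+l-2)(1-1/h)}C^{kl}.\qedhere
\]
\end{proof}

\section{Random sets of characters}\label{sec:random}

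In this section $p$ and $\eta\in(0,1)$ are fixed, and $Q$ is a large integer. We assume that
\begin{equation}\label{f:standing}
A\text{ is }Q^{-1}\text{--spread},\qquad\|f\circ f\|_Q\le C^2,\qquad L\le Q^{1-\eta}.
\end{equation}
Implied constants may depend on $p$ and $\eta$. The notation $o(\cdot)$ refers to $Q\to\infty$, and is uniform in $A$, in $n$, and in the subspaces and intensities below.

Define weights on $\Gamma$ by
\[
\omega(\xi)=|\widehat f(\xi)|^2,\qquad w(\xi)=\sum_{c\in\F_p^*}\omega(c\xi).
\]
Then $w$ is invariant under nonzero scalars, $\omega\le w$ and $|w|\le pe^L$. For a subspace $U\le\Gamma$ put
\[
w^{(r)}(U)=\sum_{\xi_1+\dots+\xi_r\in U}w(\xi_1)\cdots w(\xi_r).
\]
This is the average over $x\in U^\perp$ of $\big(\sum_{c\ne0}(f\circ f)(cx)\big)^r$. Hence
\begin{equation}\label{f:apriori}
w^{(r)}(U)\le p^{\dim U}(pC^2)^r\qquad(r\le Q).
\end{equation}
Let $X_\beta$ be the Poisson sample of intensity $\beta w$.

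\subsection{Short relations}

A \emph{relation modulo $U$} in a multiset $X$ is a vector $c\in\F_p^X$ with $\sum_xc_xx\in U$. It is \emph{short} if its support has at most $Q$ points. Let $R_U(X)$ be the span of the short relations, and let $K_U(X)\subseteq X$ be the union of their supports. Put
\[
\Phi_\beta(U)=\Ex\dim R_U(X_\beta),\qquad\Phi_\beta=\Phi_\beta(\{0\}).
\]
These quantities are nondecreasing in $\beta$. Let $P_U(\zeta)$ be the probability that $\zeta$ is congruent modulo $U$ to a linear combination of fewer than $Q$ points of $X_\beta$.

Call $X$ \emph{$U$--regular} if no relation modulo $U$ has support of size in $[Q/100,Q]$. In that case a sum of two short relations is short. So every element of $R_U(X)$ has support smaller than $Q/100$. A random element of $R_U(X)$ is nonzero on at least half of $K_U(X)$ on average, and so
\begin{equation}\label{f:K}
|K_U(X)|\le Q/50\qquad\text{if $X$ is $U$--regular}.
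\end{equation}

\begin{lemma}\label{l:rel}
Let $\dim U\le Q$ and $\beta\le4Q^{1-\eta/2}$. Then
\begin{enumerate}
\item[(i)] $\Ex[\,|X_\beta|;\ X_\beta\text{ is not $U$--regular}\,]=o(1)$;
\item[(ii)] $\Phi_\beta\le Q/40$ and $\Phi_\beta(U)\le\dim U+\Phi_\beta+1$;
\item[(iii)] $2\Phi_\beta(U)\le\Phi_{2\beta}(U)$ and $\Ex|K_U(X_\beta)|=\sum_\xi\beta w(\xi)P_U(\xi)\le\Phi_{2\beta}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of relations with support of size $r$ is at most $(p\beta)^rw^{(r)}(U)/r!$. For $Q/100\le r\le Q$ this is at most $p^Q(100ep^2C^2\beta/Q)^r$, by \eqref{f:apriori}. Since $\beta=o(Q)$, regularity fails with probability at most $e^{-Q}$. Also $\Ex|X_\beta|^2\le(1+\beta pe^L)^2$, so the Cauchy--Schwarz inequality gives (i).

The first part of (ii) follows from (i) and \eqref{f:K}. If $X$ is $U$--regular, the kernel of the map $R_U(X)\to U$, $c\mapsto\sum c_xx$, consists of short relations modulo zero. This and (i) give the second part.

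For (iii), write $X_{2\beta}=X\cup X'$ with independent copies $X,X'$ of $X_\beta$. The space $R_U(X\cup X')$ contains $R_U(X)\oplus R_U(X')$, which gives the first inequality. The identity is Mecke's formula. Finally, consider the points $x'\in X'$ that are congruent to a combination of fewer than $Q$ points of $X$. Each gives a short relation, and these relations are linearly independent. Their expected number is $\sum_\xi\beta w(\xi)P_U(\xi)$.
\end{proof}

A sample with few short relations forces small energy. The counting below is modelled on the fragment arguments of \cite{ALWZ}, \cite{FKNP}.

\begin{lemma}\label{l:moment}
If $r$ is a positive integer and $\Phi_\beta(U)\le r\le Q/2$, then $\beta^rw^{(r)}(U)\le(4p^2r)^r$.
\end{lemma}

\begin{proof}
Count the sets $T$ of $r$ points of $X=X_\beta$ whose sum lies in $U$ and for which $\dim R_U(X\setminus T)\le2r$. By Mecke's formula and Markov's inequality, the expected count is at least $\beta^rw^{(r)}(U)/(2\,r!)$.

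Suppose that $T_0$ is one such set. If two such sets have the same intersection with $T_0$, the difference of their indicators is a short relation in $X\setminus T_0$. So the count never exceeds $2^rp^{2r}$. Comparing the two bounds proves the lemma.
\end{proof}

For the rest of this section fix $\beta\le Q^{1-\eta/2}$. Call a subspace $U$ \emph{closed} if $P_U(\zeta)\le1/2$ for all $\zeta\notin U$.

\begin{lemma}\label{l:closure}
Every subspace $U$ with $\dim U\le Q/50$ lies in a closed subspace $\overline U$ with
\[
\dim\overline U\le2\dim U+\Phi_{4\beta}+1\le Q/10 .
\]
\end{lemma}

\begin{proof}
If $U$ is not closed, adjoin a vector $\zeta\notin U$ with $P_U(\zeta)>1/2$. A combination congruent to $\zeta$ is a short relation modulo $U+\langle\zeta\rangle$ that does not belong to $R_U(X_\beta)$. So $\Phi_\beta(U)$ increases by at least $1/2$. Let $U'$ be the result of $d$ such steps. As long as $\dim U'\le Q$, Lemma \ref{l:rel} gives
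\[
\frac d2\le\Phi_\beta(U')\le\frac14\Phi_{4\beta}(U')\le\frac14(\dim U+d+\Phi_{4\beta}+1).
\]
Hence the process stops with $d\le\dim U+\Phi_{4\beta}+1$.
\end{proof}

\subsection{Circuits modulo a closed subspace}

Fix a closed subspace $U$ with $\dim U\le Q/10$, and put
\[
m=m(U)=\dim U+\Phi_{4\beta}+L .
\]
By Lemma \ref{l:rel}, we have $\Phi_{2\beta}(U)\le m\le Q/5$.

Give each nonzero $\zeta\in\Gamma/U$ the weight $J(\zeta)=\beta w(\zeta+U)$, and let $J(0)=0$. The weight of a tuple is the product of the weights of its entries. A \emph{circuit} is a minimal linearly dependent tuple. Let $\I_i(\zeta)$ be the total weight of the linearly independent $i$--tuples with sum $\zeta$. For $j\ge2$, let $\T_j=\T_j(U)$ be the total weight of the circuits of length $j$ with sum zero. Put $\T_1=\beta w(U)$.

We will show that $\T_j=o(m)$ for every fixed $j$. We begin with a weaker bound.

\begin{lemma}\label{l:second}
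For fixed $i\ge1$ and $j\ge2$ we have $\I_i(\zeta)\ll_i1$ and $\T_j\ll_jm$.
\end{lemma}

\begin{proof}
We prove by induction on $i$ that $\I_i(\zeta)\ll_iP_U(\zeta)$. We may assume that $\zeta\ne0$. Let $Z$ count the ordered $i$--tuples of points of $X_\beta$ that are independent modulo $U$ and have sum $\zeta$. Then $\Ex Z=\I_i(\zeta)$.

Suppose that two such tuples share a point. Given the first tuple, the unshared part of the second is empty, or is a shorter independent tuple with a prescribed sum. By Mecke's formula and induction, $\Ex Z^2\le\I_i(\zeta)^2+C_i\I_i(\zeta)$ for some constant $C_i$. Hence
\[
\frac{\I_i(\zeta)}{\I_i(\zeta)+C_i}\le\Pr(Z>0)\le P_U(\zeta)\le\frac12 ,
\]
which gives $\I_i(\zeta)\le2C_iP_U(\zeta)$. Now Lemma \ref{l:rel}(iii) yields
\[
\T_j\le\sum_\zeta J(\zeta)\I_{j-1}(-\zeta)\ll_j\sum_\zeta J(\zeta)P_U(\zeta)\le m .\qedhere
\]
\end{proof}

The next lemma is the only place in this section where spreadness is used.

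\begin{lemma}\label{l:T2}
We have $\T_1+\T_2\ll\beta m\,Q^{-1}\log Q$. In particular $\T_1+\T_2=o(m)$.
\end{lemma}

\begin{proof}
Let $V=U^\perp$, so that the dual of $V$ is $\Gamma/U$. For $z\in\Gr$ define $F_z(v)=F(z+v)$ on $V$. Let $\rho_z$ be the mean of $F_z$, and let $b_z(\zeta)=|\widehat{F_z}(\zeta)|$. By spreadness,
\[
b_z(\zeta)\le\rho_z\le1+2m/Q\le2 .
\]
Also $\Ex_z\rho_z=1$. Hence $\omega(U)=\Ex_z\rho_z^2-1\le2m/Q$, and the bound for $\T_1=(p-1)\beta\omega(U)$ follows.

For $\zeta\ne0$ we have $\omega(\zeta+U)=\Ex_zb_z(\zeta)^2$. Since $J$ is invariant under scalars,
\begin{equation}\label{f:T2}
\T_2=\sum_\zeta J(\zeta)^2=(p-1)\beta\,\Ex_z\sum_\zeta J(\zeta)b_z(\zeta)^2 .
\end{equation}
Fix $z$, and put $\gamma=10^{-3}$. For $\zeta\neq0$ choose $|\sigma_\zeta|=1$ so that $g_\zeta=\mathrm{Re}(\sigma_\zeta\chi_\zeta)$ satisfies $\langle F_z,g_\zeta\rangle=b_z(\zeta)$. We treat small and large coefficients separately.

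\emph{Small coefficients.} Let $r\in[m,m+2]$ be even, and let $g=\sum_\zeta J(\zeta)g_\zeta$. Expanding the $r$th power and using Lemma \ref{l:moment}, we get $\|g\|_r^r\le\beta^rw^{(r)}(U)\le(4p^2r)^r$. Since $r\ge L$, H\"older's inequality gives
\[
\sum_\zeta J(\zeta)b_z(\zeta)=\langle F_z,g\rangle\le\rho_z^{1-1/r}e^{L/r}\|g\|_r\ll m .
\]
So the $\zeta$ with $b_z(\zeta)\le1/(\gamma Q)$ contribute $O(m/Q)$ to the inner sum in \eqref{f:T2}.

\emph{Large coefficients.} Put $\Delta_z=1+3m/Q-\rho_z$. Then $0<\Delta_z\le2$ and $\Ex_z\Delta_z=3m/Q$. Let $1/(\gamma Q)\le b\le2$, and let $S=\{\zeta\ne0:b<b_z(\zeta)\le2b\}$. We claim that
\begin{equation}\label{f:claim}
\gamma b^2J(S)<2\Delta_z .
\end{equation}
Summing this over $O(\log Q)$ dyadic values of $b$ and averaging over $z$ will finish the proof.

Suppose that \eqref{f:claim} fails. Then there is a weight $\kappa\le\gamma bJ$, supported on $S$, with $b|\kappa|=2\Delta_z$. Note that $|\kappa|\le4\gamma Q$. Now let $g=\sum_\zeta\kappa(\zeta)g_\zeta$. Since $e^g\ge1+g$,
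\begin{equation}\label{f:low}
\langle F_z,e^g\rangle\ge\rho_z+b|\kappa|=1+3m/Q+\Delta_z .
\end{equation}
Let $Y$ be the Poisson sample of intensity $\kappa$, and let $\Pi_Y=\prod_{\zeta\in Y}(1+g_\zeta)$. Then $\Ex_Y\Pi_Y=e^g$. The function $\Pi_Y$ is nonnegative, and it is constant on the cosets of a subspace of codimension at most $|Y|$ in $V$. Its mean is at most $2^{\nul Y}$, because the factors from a basis of $Y$ have a product of mean one and the other factors are at most $2$. By spreadness, \eqref{f:poisson} and Lemma \ref{l:FK},
\begin{equation}\label{f:up}
\langle F_z,e^g\rangle\le\Ex_\kappa\big[e^{(m+|Y|)/Q}\,2^{\nul Y}\big]
\le\exp\Big(\frac{m+2|\kappa|}{Q}+2\sum_\zeta\kappa(\zeta)\,\Pr_{4\kappa}(\zeta\in\Span Y)\Big).
\end{equation}

It remains to bound the last probability. Put $t=\lfloor1/(4\gamma b)\rfloor\ge1/(8\gamma b)$. Since $4t\kappa\le J$, we can couple $t$ independent samples of intensity $4\kappa$ so that they all lie in the image of $X_\beta$ in $\Gamma/U$. Let $\pi=\Pr_{4\kappa}(\zeta\in\Span Y,\ |Y|<Q)$. As $U$ is closed, $(1-\pi)^t\ge1/2$, and so $\pi\le8\gamma b$. Also $4|\kappa|\le Q/10$, so $\Pr_{4\kappa}(|Y|\ge Q)\le(e/10)^Q\le1/Q\le\gamma b$.

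Thus the exponent in \eqref{f:up} is at most $m/Q+20\gamma b|\kappa|=m/Q+40\gamma\Delta_z$, which is less than one. Hence $\langle F_z,e^g\rangle\le1+2m/Q+80\gamma\Delta_z$. This contradicts \eqref{f:low}.
\end{proof}

Longer circuits are controlled by shorter ones. We cut a circuit into two parts and apply the Cauchy--Schwarz inequality. The cut has to be chosen so that two tuples with the same sum usually glue to a single circuit.

\begin{lemma}\label{l:convex}
For fixed $j\ge3$ we have $\T_j\ll_j\max_{2\le h<j}(m\T_h)^{1/2}$. Consequently $\T_j=o(m)$ for every fixed $j\ge1$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ be a constant, chosen below. By induction on $i\le j$ we define numbers $s_i(\zeta)$, and we call $s_i(\zeta)$ the \emph{size} of any independent $i$--tuple with sum $\zeta$. Let $\I_i(\zeta,t)$ be the total weight of the independent $i$--tuples with sum $\zeta$ all of whose proper nonempty subtuples have size at most $t\Lambda^{-i}$. Put
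\[
s_i(\zeta)=\sup\{t\ge0:\ \I_i(\zeta,t)\ge t\}.
\]
The function $\I_i(\zeta,\cdot)$ is bounded and nondecreasing. Therefore
\begin{equation}\label{f:size}
\I_i(\zeta,s_i(\zeta))=s_i(\zeta),\qquad\I_i(\zeta,t)\le t\quad\text{for }t\ge s_i(\zeta).
\end{equation}
Consider the independent $i$--tuples with a given sum $\zeta$ all of whose subtuples, including the whole tuple, have size at most $t$. If there is such a tuple, then $s_i(\zeta)\le t$, and all such tuples are counted by $\I_i(\zeta,\Lambda^it)$. So
\begin{equation}\label{f:light}
\text{these tuples have total weight at most }\Lambda^it .
\end{equation}

\emph{Gluing.} Let $h\le j$. Let $\mathcal F$ be a family of independent $h$--tuples with a common sum, of total weight $W$. Suppose that all their subtuples of length at most $h/2$ have size at most $t$. Let $W^*$ be the total weight of the pairs $x,y\in\mathcal F$ for which $(x,-y)$ is a circuit. We claim that
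\begin{equation}\label{f:glue}
W^2\le W^*+C_j\Lambda^{\lfloor h/2\rfloor}\,tW,
\end{equation}
where $C_j\ge1$ does not depend on $\Lambda$.

The all--ones vector is a relation of $(x,-y)$. If $(x,-y)$ is not a circuit, there is a second, independent relation. Its coefficients $c_1,\dots,c_h$ on $x$ are not all equal, because $y$ is independent. Let $I$ be a smallest nonempty level set of these coefficients, so that $|I|\le h/2$. Subtracting a multiple of the all--ones relation, we may assume that $c_r=0$ exactly when $r\in I$. Then $\sum_{r\notin I}c_rx_r\in\Span y$.

Fix $y$. There are at most $p^{2h}$ choices for the coefficients and for the value of this sum. For each choice, the entries of $x$ outside $I$ have total weight $O_j(1)$, by Lemma \ref{l:second} and invariance under scalars. Once they are fixed, the entries in $I$ have a prescribed sum, and \eqref{f:light} applies to them. This proves \eqref{f:glue}.

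Take $\Lambda=2C_j$. Apply \eqref{f:glue} to the family counted by $\I_i(\zeta,s_i(\zeta))$, for which $W=s_i(\zeta)$ and $t=s_i(\zeta)\Lambda^{-i}$. The last term in \eqref{f:glue} is then at most $W^2/2$. Summing over $\zeta$, we obtain
\begin{equation}\label{f:bubble}
\sum_\zeta s_i(\zeta)^2\le2\T_{2i}.
\end{equation}

\emph{Cutting.} Given a circuit of length $j$ with sum zero, consider its subtuples of length $1\le i<j/2$. Choose one that maximizes $\Lambda^{-i^2}$ times its size. Let it have length $i$ and sum $\zeta$. By maximality its proper subtuples have size at most $s_i(\zeta)\Lambda^{-i}$, so it is counted by $\I_i(\zeta,s_i(\zeta))$.

The complementary tuple is independent, has length $j-i$ and has sum $-\zeta$. Its subtuples of length less than $j/2$ have size at most $\Lambda^{j^2}s_i(\zeta)$. Let $W_i(\zeta)$ be the total weight of all tuples with these properties. By \eqref{f:size},
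\[
\T_j\le2^j\max_{1\le i<j/2}\Sigma_i,\qquad\text{where }\ \Sigma_i=\sum_\zeta s_i(\zeta)W_i(\zeta).
\]
Since $(j-i)/2<j/2$, inequality \eqref{f:glue} gives $\sum_\zeta W_i(\zeta)^2\le\T_{2j-2i}+O_j(\Sigma_i)$. By the Cauchy--Schwarz inequality and \eqref{f:bubble},
\[
\Sigma_i^2\le2\T_{2i}\big(\T_{2j-2i}+O_j(\Sigma_i)\big).
\]
Lemma \ref{l:second} bounds both $\T_{2i}$ and $\T_{2j-2i}$ by $O_j(m)$. Hence $\Sigma_i\ll_j(m\T_{2i})^{1/2}$, where $2\le2i<j$. This is the first assertion. The second follows by induction from Lemma \ref{l:T2}.
\end{proof}

\section{A sharp form of the Kelley--Meka theorem}\label{sec:KM}

We can now show that, for a spread set, a bounded norm of $f\circ f$ is in fact small.

\begin{proposition}\label{p:main}
Let $\eta\in(0,1)$, and let $Q$ be a positive integer. Suppose that $A$ is $Q^{-1}$--spread and that $\|f\circ f\|_Q\le C^2$. Then for $1\le q\le Q$,
\[
\|f\circ f\|_q\ll_{p,\eta}(q+L)\,Q^{\eta-1}.
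\]
\end{proposition}

\begin{proof}
We may assume that $Q$ is large and that $q+L\le Q^{1-\eta}$, since otherwise the hypothesis is enough. Thus \eqref{f:standing} holds. Put $\beta_0=Q^{1-\eta}$. It suffices to prove that
\begin{equation}\label{f:goal}
\Phi_{\beta_0}\le L .
\end{equation}
Indeed, let $r\in[q+L,q+L+2]$ be even. Then Lemma \ref{l:moment} gives
\[
\|f\circ f\|_q\le\|f\circ f\|_r\le w^{(r)}(\{0\})^{1/r}\le4p^2r/\beta_0 .
\]

Suppose that \eqref{f:goal} fails, and put $D=4^{2/\eta}$. By Lemma \ref{l:rel}(ii) and the pigeonhole principle, there is $\beta=4^i\beta_0\le Q^{1-\eta/2}$, $i\ge0$, with $\Phi_{4\beta}\le D\Phi_\beta$. Write $\Phi=\Phi_\beta>L$ and $X=X_\beta$. We omit the subscript $U=\{0\}$, and say ``regular'' for ``$\{0\}$--regular''. By Lemma \ref{l:rel}(iii), $\Ex|K(X)|\le D\Phi$.

Suppose that $X$ is regular. Each $x\in K(X)$ defines a nonzero linear functional $c\mapsto c_x$ on $R(X)$. Divide $K(X)$ into \emph{classes} of points whose functionals are proportional. The functionals span the dual of $R(X)$, so there are at least $\dim R(X)$ classes. At most $|K(X)|/2D$ classes have more than $2D$ points. Let $Z$ be the number of classes with at most $2D$ points, and put $Z=0$ if $X$ is not regular. By Lemma \ref{l:rel}(i),
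\begin{equation}\label{f:Zlow}
\Ex Z\ge\Phi-o(1)-\Phi/2\ge\Phi/3 .
\end{equation}

For a regular multiset $Y$, let $U(Y)$ be a closed subspace containing $\Span K(Y)$, as supplied by \eqref{f:K} and Lemma \ref{l:closure}. We choose it to depend only on $\Span K(Y)$.

Let $X$ be regular, let $S$ be a class, and let $\emptyset\ne S'\subseteq S$. The multiset $X\setminus S'$ is regular. Its short relations are exactly the elements of $R(X)$ that vanish on $S$. No functional from another class vanishes on all of them, so $K(X\setminus S')=K(X)\setminus S$. In particular, $U(X\setminus S')=U(X\setminus S)$.

Any relation in $R(X)$ that is nonzero on $S$ shows that $S$ is dependent modulo $U(X\setminus S)$. Taking $S'$ to be a minimal dependent subset, we see that every class contains a set $S'$ that is a circuit modulo $U(X\setminus S')$.

The unique relation of a circuit has nonzero coefficients, and $w$ is invariant under scalars. Thus Mecke's formula and Lemma \ref{l:convex} give
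\[
\Ex Z\le\Ex\Big[\sum_{j\le2D}p^j\,\T_j(U(X));\ X\text{ regular}\Big]
=o(1)\cdot\Ex\big[m(U(X));\ X\text{ regular}\big].
\]
By Lemma \ref{l:closure}, $m(U(X))\le2|K(X)|+2\Phi_{4\beta}+1+L$. So the last expectation is at most $(4D+2)\Phi$. Hence $\Ex Z=o(\Phi)$, which contradicts \eqref{f:Zlow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $L=\log(e/\delta)$. Choose an integer $h\ge2$ with $(1-1/h)^{-2}\le1+\eta$, and put $\sigma=(\eps/C)^{\theta/(1-1/h)}$. Let $M=M(p,h)\ge h^4$ be large. Let $Q$ be the least even integer with
\[
Q^{1-1/h}\ge M(k+L)/\sigma ,
\]
and put $\lambda=c_0/(8QL^5)$.

Choose a coset $V+x$ that maximizes $e^{-\lambda\codim V}|A\cap(V+x)|/|V|$. The maximum is at least $\delta$. So $A$ has density at least $\delta$ on $V+x$, and
\[
\codim V\le L/\lambda\ll QL^6\ll_{p,\eta}\big((k+L)(C/\eps)^\theta\big)^{1+\eta}L^6 .
\]
By maximality, $A$ is $\lambda$--spread on this coset, and in particular $Q^{-1}$--spread. We now work in $V$, and let $f$ be the function attached to $(A-x)\cap V$.

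Proposition \ref{p:crude} with $(q,r)=(Q,2)$ gives $\|f\circ f\|_Q\le C^2$. Since $1/\sigma\ge C^{l/2}\ge l^3$, we have $hk(hl)^3\le Q$. So the same proposition also gives $\|f\|_{hk,hl}\le C$. Proposition \ref{p:main}, with $1/h$ in place of $\eta$, yields $\|f\circ f\|_{hk}\le\sigma$ if $M$ is large enough. Finally, Proposition \ref{p:interp} gives $\|f\|_{k,l}\le\eps$.
\end{proof}

\section{Appendix}

\subsection*{On the lower bound}

The example is the complement of many independent subspaces. Each of them spoils uniformity, and a coset of codimension $s$ can interfere with only $s$ of them.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $M\ge1$ be a large absolute constant. Put $j=\lceil k/(l^2\log(k/\eps))\rceil$, and let $\mu=p^{-d}$ be the power of $p$ with
\[
M\eps^\theta/j\le\mu<pM\eps^\theta/j .
\]
Since $\theta\ge2$ and $\eps\le cp^{-1/2}$, we have $j\mu\le1/10$ if $c$ is small. Let $m=\lfloor\log(1/\delta)/2\mu\rfloor\ge1/(5\mu)$.

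For $n\ge dm$ take $m$ disjoint blocks of $d$ coordinates, with projections $\pi_1,\dots,\pi_m$. Put
\[
A=\{y\in\F_p^n:\ \pi_i(y)\ne0\text{ for all }i\}.
\]
Its density is $(1-\mu)^m\ge\delta$. Let $V+x$ be a coset that meets $A$ and has $\codim V\le m/2$. Since $m\gg_pj\eps^{-\theta}L$, it is enough to show that $A$ is not $\eps$--uniform on $V+x$.

Choose $\codim V$ standard basis vectors that span $\F_p^n/V$. Let $I$ be the set of blocks containing none of them. Then $|I|\ge m/2\ge1/(10\mu)\ge j$. For uniform $v\in V$, the vectors $\pi_i(v)$, $i\in I$, are independent and uniform. Let $f=\mu_{(A-x)\cap V}-1$, a function on $V$. It equals $-1$ at every $v$ with $\pi_i(x+v)=0$ for some $i$. Put
\[
g(v_1,\dots,v_l)=\Ex_{y\in V}\prod_{r=1}^lf(v_r+y),\qquad\text{so that}\qquad\|g\|_k=\|f\|_{k,l}^l .
\]

For $S\subseteq I$ with $|S|=j$, let $E_S$ be the event that $\pi_i(v_1)=\dots=\pi_i(v_l)$ for all $i\in S$. Let $V_S=V\cap\bigcap_{i\in S}\ker\pi_i$. As $l$ is even,
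\[
\Ex[g\mid E_S]=\Ex(f*\mu_{V_S})^l\ge1-(1-\mu)^j\ge j\mu/2 .
\]
Let $\psi$ be the average over $S$ of $1_{E_S}/\Pr(E_S)$. Then $\Ex\psi=1$ and $\langle g,\psi\rangle\ge j\mu/2$. A random $S'$ contains $t$ given elements with probability at most $(j/|I|)^t$. Hence
\[
\Ex\psi^2=\Ex_{S,S'}\,\mu^{(1-l)|S\cap S'|}\le\big(1+j\mu^{1-l}/|I|\big)^j\le(11j\mu^{2-l})^j .
\]
By H\"older's inequality, $\langle g,\psi\rangle\le\|g\|_k(\Ex\psi^2)^{1/k}$. Therefore
\[
\|g\|_k\ge\frac{j\mu}{2}\,(11j)^{-j/k}\mu^{(l-2)j/k}.
\]
We have $j\le k$, $j-1\le k/(l^2\log(k/\eps))$ and $\log(1/\mu)\le l\log(k/\eps)$. It follows that each of $(11j)^{j/k}$, $\mu^{-(l-2)(j-1)/k}$ and $j^{(l-2)/k}$ is bounded by an absolute constant. Since $1+(l-2)/k=l/\theta$, we obtain
\[
\|f\|_{k,l}^l\gg j\mu^{l/\theta}\ge M\eps^l\,j^{-(l-2)/k}\gg M\eps^l .
\]
For $M$ large this gives $\|f\|_{k,l}>\eps$.
\end{proof}

\end{document}
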